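# Bosons in annuli: An area law for the variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground-state position variance of weakly repelling bosons in a thin two-dimensional annulus of any smooth shape is derived from the many-boson Schrödinger equation. The mean-field variance is a line integral along the annulus. The many-body variance is instead the Dirichlet integral of a membrane spanning the hole. Asymptotically it obeys the sharp area law $\Delta_{\hat X}\Delta_{\hat Y}\ge\frac12 n\xi\mathcal A$, where $n$ is the line density, $\xi$ the healing length, and $\mathcal A$ the enclosed area. The estimates are uniform in the number of bosons and the size of the annulus, and do not assume condensation. The lower bound is proved for perfect and weakly imperfect traps alike. The matching upper bound is proved for typical traps with vanishingly weak imperfections and, for positive-definite interactions, for perfect traps at the infinite-particle limit.

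## I. Introduction

The relation between the mean-field and many-body descriptions of a Bose-Einstein condensate (BEC) is best understood at the infinite-particle limit. There the number of bosons $N$ grows at a fixed interaction parameter $\Lambda=\lambda_0(N-1)$, with $\lambda_0$ the interaction strength. The bosons condense completely, and Gross-Pitaevskii (GP) theory gives their energy and density per particle exactly [1–3].

The variance $\Delta^2_{\hat X}$ of $\hat X=\sum_j\hat x_j$ escapes this agreement. It is sensitive to the few particles outside the condensate, so its many-body and mean-field values per particle differ however large $N$ is [4]. Even their anisotropies can be opposite [5].

For a circular annulus, Alon [6] found numerically that the mean-field variance follows the narrow ring on which the density lies, while the many-body variance can be much smaller. He interpreted the first as a quasi-one-dimensional quantity and the second as a two-dimensional one. The evidence came from four radii and up to $1000$ bosons, and was later extended to a tilted annulus [7]. These works give no formula for the many-body variance, and do not identify the two-dimensional quantity it measures.

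Two other lines of work bear on the question. In the first, Bogoliubov theory [3] and central limit theorems [8–10] are proved for $N\to\infty$ in a fixed trap. The large-volume theorem of Dereziński and Napiórkowski [11] has a small error on a one-dimensional ring of length $L$ when $N\gg L^{10}$. Recent preprints reach the thermodynamic limit for the condensate fraction and depletion of the dilute three-dimensional gas [12], which are one-body quantities. In the second line, quantum hydrodynamics predicts Gaussian density fluctuations governed by the Luttinger parameter [13,14], and has been applied to the center of mass of a chain [15]. Such predictions have been proved for certain strictly one-dimensional systems, such as log-gases [16] and weakly interacting lattice fermions [17].

In this work we derive the fluctuation law from the two-dimensional many-boson Hamiltonian. We take an annulus of any smooth shape, with a healing length much larger than its width and much smaller than its length. To leading order,

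$$
\Delta^2_{\hat X,GP}\simeq n\oint (x-\bar x)^2\,ds,\qquad 
\Delta^2_{\hat X}\simeq\frac{n\xi}{2}\iint_{\mathbb D}|\nabla\tilde x|^2 . \tag{1}
$$

Here $\bar x$ is the mean of $x$ along the annulus, and $\tilde x$ is its harmonic extension to the unit disk $\mathbb D$. For a circle, the second integral is exactly the area of the hole. The only relation required between $N$ and $L$ is that $N/L$ stays away from zero. This includes the thermodynamic limit, in which a quasi-one-dimensional gas is not expected to condense.

Sec. II defines the system and collects the tools. Sec. III treats the ground state (Subsec. III A), its time correlations (Subsec. III B), and the perfect annulus at the infinite-particle limit (Subsec. III C). Sec. IV concludes. Appendix A proves the energy estimates, and Appendix B shows that the trap of Ref. [6] satisfies our assumptions.

## II. System and Methodology

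With $\hbar=m=1$, the Hamiltonian is

$$
\hat H=\sum_{j=1}^N\Big[-\tfrac12\nabla_j^2+V(\mathbf r_j)+\mu h(\mathbf r_j/R)\Big]+\lambda_0\sum_{j<j'}W(\mathbf r_j-\mathbf r_{j'}). \tag{2}
$$

Here $\lambda_0>0$ and $W$ is any radial, strictly positive Schwartz function, for instance $e^{-r^2/2}$. The function $h$ describes an imperfection of the trap, in units of the energy $\mu$ defined below. The perfect annulus has $h=0$.

Let $\gamma(\theta)$ be a smooth simple closed curve of length $2\pi$, traversed counterclockwise at unit speed, with outer normal $\nu$ and curvature $\kappa$. The annulus follows $R\gamma$, which has length $L=2\pi R$ and encloses the area $\mathcal A$. We write $\mathbf r=R\gamma(\theta)+u\nu(\theta)$ and $s=R\theta$, so that $d\mathbf r=J\,ds\,du$ with $J=1+\kappa u/R$. Two kinds of traps are allowed.

*Radial traps.* The curve is the unit circle and $u=r-R$. The potential $V(r)$ is smooth, tends to infinity, and may depend on $R$. We denote its ground state by $\phi$ and put $p(u)=2\pi r\phi^2$.

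*Guides.* The curve is arbitrary. There are hard walls at $u=\pm u_0$ and a fixed smooth potential $V(u)$ between them. We denote the transverse ground-state density by $p(u)$ and put $\phi=\sqrt{p/(LJ)}$.

In both cases $dP=\phi^2d\mathbf r=p(u)\,du\,ds/L$ is a probability measure. We assume that, with $C$ independent of $R$,

$$
\mathrm{Var}_p\,\varphi\le C\!\int|\varphi'|^2p\,du,\qquad \int u^2|\varphi|^2p\,du\le C\!\int(|\varphi'|^2+|\varphi|^2)\,p\,du \tag{3}
$$

for all $\varphi(u)$ of finite energy. Thus the transverse gap does not close and the width stays bounded. For guides this is automatic.

The physical parameters are

$$
\begin{gathered}
n=\frac NL,\qquad w=\iiint W(\sigma,u-u')\,p(u)p(u')\,d\sigma\,du\,du',\\
\mu=\lambda_0wn,\qquad \xi=\mu^{-1/2},\qquad K=\pi n\xi=\frac{N\xi}{2R}.
\end{gathered}\tag{4}
$$

The sound velocity is $1/\xi$, and $K$ is the Luttinger parameter. By (3), $w$ is bounded above and away from zero. We study the regime

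$$
\xi\to\infty,\qquad R/\xi\to\infty,\qquad n\ge n_0>0, \tag{5}
$$

with no condition on the relative rates. Equivalently, $n\ge n_0$ and $\eta:=\xi^{-2/5}+\xi^2/R^2\to0$. Constants $C$ do not depend on $N$, $R$, or $\lambda_0$.

A *test function* is a smooth real function of $\mathbf q=\mathbf r/R$ with finite norm $\|f\|=|f(0)|+\sup|\nabla f|+\sup|\nabla\nabla f|$. The imperfection $h$ is such a function. We write
$$[f]=\sum_j f(\mathbf q_j),$$
so that $\hat X=R[q_1]$ and $\hat Y=R[q_2]$. A bar denotes the average over $\gamma$, and $f'$ is the $\theta$ derivative along $\gamma$.

Fix a smooth cutoff $\zeta(u/R)$, supported in a tubular neighborhood of $\gamma$ and equal to one near $\gamma$. Let $e_k$ run over $\sqrt2\,\zeta\cos m\theta$ and $\sqrt2\,\zeta\sin m\theta$, with $m=m_k\ge1$. With $f_k=\overline{fe_k}$, define

$$
Q_0(f)=\sum_kf_k^2=\overline{(f-\bar f)^2},\qquad Q(f)=\sum_km_kf_k^2=\frac1{2\pi}\iint_{\mathbb D}|\nabla\tilde f|^2, \tag{6}
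$$

where $\tilde f$ is harmonic in $\mathbb D$ with boundary values $f(\gamma(\theta))$.

We write the wavefunction as $\Psi=G\prod_j\phi(\mathbf r_j)$ and work in $L^2(P^{\otimes N})$. Up to an additive constant, the energy is

$$
\mathcal E(G)=\mathcal T+\Big\langle\mu[h]+R^{-2}[b]+\lambda_0\sum_{j<j'}W\Big\rangle,\qquad \mathcal T=\frac12\sum_j\|\nabla_{\mathbf r_j}G\|^2 . \tag{7}
$$

For radial traps $b=0$. For guides,
$$b=-\frac{\kappa^2}{8J^2}-\frac12J^{-1/2}\partial_\theta(J^{-1}\partial_\theta J^{-1/2})$$
is the curvature potential [18]. After multiplication by $\zeta$ it is a fixed test function.

The minimizer of (7) is unique, smooth, positive, and therefore symmetric. Unless stated otherwise, $G$ denotes this minimizer and $E(h)$ its energy. We introduce

$$
A=R\xi\,(\hat H-E),\qquad \psi_f=K^{-1/2}\big([f]-\langle[f]\rangle\big)G, \tag{8}
$$

so that $\mathrm{Var}[f]=K\|\psi_f\|^2$. Negative powers of $A$ act on the orthogonal complement of $G$. For Lipschitz functions $F_1,F_2$ of all coordinates, integration by parts gives

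$$
\langle A^{1/2}F_1G,A^{1/2}F_2G\rangle=\frac KN\Big\langle\sum_j\nabla_{\mathbf q_j}F_1^*\cdot\nabla_{\mathbf q_j}F_2\Big\rangle. \tag{9}
$$

The following estimates are proved in Appendix A.

**Lemma.** *Assume (5), and let $\|h\|$ be below a small constant.*

*(a) One has $\mathcal T\le CN\mu\eta$ and*

$$
\Big|\frac{E(h)}{N\mu}-\mathcal F(h)\Big|\le C\eta,\qquad \mathcal F(h)=\tfrac12+\bar h-\tfrac12Q_0(h). \tag{10}
$$

*If also $\|h\|\to0$, the following hold.*

*(b) For every $f$ with $|\nabla f|\le C(1+|\mathbf q|)$, one has $\langle|[f]/N-\bar f|\rangle\to0$. The same is true in the GP ground state.*

*(c) Let $B(\mathbf r,\mathbf r')$ be real, with $|B|\le C(1+|\mathbf r-\mathbf r'|)^{-4}$. Suppose that $B\to B_0(\theta,\sigma,u-u')$ as $R\to\infty$, uniformly for bounded $\sigma=s-s'$, $u$, and $u'$. Then*

$$
I[B]:=\frac1{Nn}\Big\langle\sum_{j\ne j'}B(\mathbf r_j,\mathbf r_{j'})\Big\rangle\le\iiint\overline{B_0}\;p(u)p(u')\,d\sigma\,du\,du'+o(1). \tag{11}
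$$

Part (b) and Eq. (9) give the $f$-sum rule in the form

$$
\langle A^{1/2}\psi_f,A^{1/2}\psi_g\rangle=\overline{\nabla f\cdot\nabla g}+o(1). \tag{12}
$$

The energy error $N\mu\eta$ is far larger than the phonon energy $1/(R\xi)$, so it does not control the variance directly. We use it instead to evaluate frequency moments, and then apply moment inequalities in the manner of Price, Puff, and Pitaevskii and Stringari [19–21]. The inverse moment is obtained by averaging over a weak perturbation, an idea familiar from spin glasses [22].

## III. Results and discussion

### A. Statics

In a product state, $\mathrm{Var}[f]=\langle[f^2]\rangle-\langle[f]\rangle^2/N$. Part (b) of the Lemma therefore gives the mean-field variance $N[Q_0(f)+o(1)]$, which is the first formula in (1).

To state the many-body result, let $\mathsf C$ be the covariance matrix of $(\hat X,\hat Y)$. Let $(\tilde x_1,\tilde x_2)$ be the harmonic extension of $R\gamma$ to the disk, and put
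$$\mathsf S_{ab}=\iint_{\mathbb D}\nabla\tilde x_a\cdot\nabla\tilde x_b.$$

**Theorem 1 (area law).** *Assume (5) and $\|h\|\to0$, allowing $h=0$. For every test function,*

$$
\mathrm{Var}[f]\ge K\,[Q(f)-o(1)]. \tag{13}
$$

*Moreover,*

$$
\mathsf C\ge[1-o(1)]\frac{n\xi}2\,\mathsf S,\qquad \Delta_{\hat X}\Delta_{\hat Y}\ge\sqrt{\det\mathsf C}\ge[1-o(1)]\frac{n\xi}{2}\,\mathcal A . \tag{14}
$$

*Proof.* We bound the fluctuations of the current along the annulus and apply the uncertainty principle.

Let $a(\theta)$ be a real trigonometric polynomial of mean zero. Let $\Phi_\tau$ be the flow of the vector field $v=\zeta a\,\partial_\theta$ in the $\mathbf q$ plane. It conserves $u$, so its Jacobian relative to $P$ is $d_\tau=\partial\theta_\tau/\partial\theta$, independently of $R$ and $p$. Define the unitary group $U_\tau$ and the vector $\chi_a$ by

$$
U_\tau G=\prod_jd_\tau(\mathbf q_j)^{1/2}\,G(\Phi_\tau\mathbf q_1,\dots,\Phi_\tau\mathbf q_N),\qquad \chi_a=-\frac{2\sqrt K}{N}\,\partial_\tau U_\tau G\big|_{\tau=0}.
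$$

For real $F$, integration by parts gives

$$
\langle FG,\chi_a\rangle=\frac{\sqrt K}{N}\Big\langle\sum_jv(\mathbf q_j)\cdot\nabla_{\mathbf q_j}F\Big\rangle .
$$

In particular $\chi_a\perp G$. By (9), the right-hand side is bounded by $\langle[|v|^2]/N\rangle^{1/2}\|A^{1/2}FG\|$. The vectors $FG$ with $F$ smooth and compactly supported form a core for $A^{1/2}$. Part (b) of the Lemma thus yields

$$
\langle\psi_f,\chi_a\rangle=\overline{af'}+o(1),\qquad \|A^{-1/2}\chi_a\|^2\le\overline{a^2}+o(1). \tag{15}
$$

Next, $R\xi[\mathcal E(U_\tau G)-E]=\|A^{1/2}(U_\tau G-G)\|^2$. Divide by $\tau^2$ and use lower semicontinuity of the quadratic form. This gives

$$
\|A^{1/2}\chi_a\|^2\le\frac1{N\mu}\,\partial_\tau^2\mathcal E(U_\tau G)\big|_{\tau=0}. \tag{16}
$$

We evaluate the derivative term by term, after a change of variables. The gradient $\nabla_{\mathbf q_j}U_\tau G$ is $U_\tau$ applied to a linear combination of $\nabla_{\mathbf q_j}G$ and $G$. The coefficients depend smoothly on $\tau$ and $\mathbf q_j$ only, and have bounded derivatives. Hence the kinetic energy contributes $O(\mathcal T+N/R^2)$. The one-body potentials contribute $O(N\mu\|h\|+N/R^2)$. Both are $o(N\mu)$.

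The interaction contributes $N\mu\,I[B]/(2w)$, where

$$
B=\partial_\tau^2\,W\big(R[\Phi_\tau\mathbf q-\Phi_\tau\mathbf q']\big)\big|_{\tau=0}.
$$

With $\mathbf z=\mathbf r-\mathbf r'$, we have $|B|\le C(|\mathbf z||\nabla W(\mathbf z)|+|\mathbf z|^2|\nabla\nabla W(\mathbf z)|)$. As $R\to\infty$, the flow stretches $\sigma$ by $d_\tau$ and leaves $u-u'$ unchanged. Since $W$ is radial, part (c) applies with $B_0=\partial_\tau^2W(d_\tau\sigma,u-u')|_{\tau=0}$. Now

$$
d_\tau=1+\tau a'+\tfrac12\tau^2(aa')'+O(\tau^3),
$$

so the integral in (11) equals

$$
w\,\overline{\partial_\tau^2d_\tau^{-1}}\big|_{\tau=0}=w\,\overline{2a'^2-(aa')'}=2w\,\overline{a'^2}.
$$

Therefore

$$
\|A^{1/2}\chi_a\|^2\le\overline{a'^2}+o(1). \tag{17}
$$

Fix $M$, and let $\mathsf g_{kl}=\langle\chi_{e_k},\chi_{e_l}\rangle$ for $m_k,m_l\le M$. On this finite-dimensional space, the bounds (15) and (17) hold as matrix inequalities. Combining them with
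$$|\langle\chi_{a_1},\chi_{a_2}\rangle|\le\|A^{1/2}\chi_{a_1}\|\,\|A^{-1/2}\chi_{a_2}\|$$
gives $\mathsf g^2\le[1+o(1)]\,\mathrm{diag}(m_k^2)$. The matrix square root is monotone, so

$$
\|\chi_a\|^2\le[1+o(1)]\,Q(a). \tag{18}
$$

Choose $a_k=(f')_k/m_k$ for $m_k\le M$. Then $\overline{af'}=Q(a)=\sum_{m_k\le M}m_kf_k^2$, and

$$
\|\psi_f\|^2\ge2\langle\psi_f,\chi_a\rangle-\|\chi_a\|^2\ge\sum_{m_k\le M}m_kf_k^2-o(1).
$$

Letting $M\to\infty$ proves (13). Since $a$ is linear in $f$, the bound is uniform on the unit sphere of the span of $q_1,q_2$. The matrix $\mathsf S/R^2$ is fixed and positive definite, so the first inequality in (14) follows.

Finally, Stokes' theorem expresses $\mathcal A$ as the integral of the Jacobian of $(\tilde x_1,\tilde x_2)$. This is at most $\sqrt{\mathsf S_{11}\mathsf S_{22}}$. Taking the principal axes of $\mathsf S$ gives $\mathcal A\le\sqrt{\det\mathsf S}$. ∎

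We now show that (13) is attained. Let $g_1,g_2,\dots$ list $q_1$, $q_2$, and all the $e_k$. Further test functions may be added to the list. Consider the random imperfection

$$
h=\epsilon\sum_i\beta_i\,\omega_i\,g_i,\qquad \epsilon\to0,\qquad \eta/\epsilon^2\to0. \tag{19}
$$

The fixed weights $\beta_i>0$ satisfy $\sum_i\beta_i\|g_i\|<\infty$. The $\omega_i$ are independent and have a common smooth, compactly supported density. Physically, (19) is a slight tilt together with slight ripples, whose size relative to $\mu$ tends to zero. We denote the average over $h$ by $\mathbb E$. The quantum variance is always computed within a single trap.

**Theorem 2 (the many-body variance).** *Assume (5) and (19). For every finite linear combination $f$ of the $g_i$,*

$$
\mathbb E\,\big|K^{-1}\mathrm{Var}[f]-Q(f)\big|\to0. \tag{20}
$$

*In particular, $\mathsf C=\frac12n\xi\,[\mathsf S+o(R^2)]$ with probability tending to one. The ground-state distribution of $K^{-1/2}([f]-\langle[f]\rangle)$ converges weakly, in probability, to a centered Gaussian of variance $Q(f)$.*

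*Proof.* The ground state is simple and isolated, and $[f]$ is form bounded by (3). Second-order perturbation theory gives

$$
\partial_\tau^2E(h+\tau f)\big|_{\tau=0}=-N\mu\,\|A^{-1/2}\psi_f\|^2 .
$$

Here $\partial_\tau$ is $\epsilon^{-1}$ times a fixed finite combination of the $\partial/\partial\omega_i$. Apply it twice to $E/(N\mu)-\mathcal F$, average, and move both derivatives onto the density of the $\omega_i$. Equation (10) gives

$$
\mathbb E\,\|A^{-1/2}\psi_f\|^2=Q_0(f)+O(\eta/\epsilon^2). \tag{21}
$$

Write $\psi_k=\psi_{e_k}$ and consider

$$
s_k:=\|(A^{1/2}-m_kA^{-1/2})\psi_k\|^2=\|A^{1/2}\psi_k\|^2-2m_k\|\psi_k\|^2+m_k^2\|A^{-1/2}\psi_k\|^2 .
$$

Equations (12) and (13) hold along every sequence with $\|h\|\to0$, and hence uniformly over the imperfections (19). Together with (21) they give

$$
0\le\mathbb E\,s_k\le m_k^2-2m_k^2+m_k^2+o(1)=o(1). \tag{22}
$$

Thus $\psi_k$ is an approximate eigenvector of $A$. For every finite-energy vector $\Xi$,

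$$
\big|m_k\langle\psi_k,\Xi\rangle-\langle A^{1/2}\psi_k,A^{1/2}\Xi\rangle\big|\le\sqrt{s_k}\,\|A^{1/2}\Xi\|. \tag{23}
$$

Taking $\Xi=\psi_l$ and using (12), we find $\langle\psi_k,\psi_l\rangle\to m_k\delta_{kl}$ in the mean. This proves (20) for finite combinations of the $e_k$.

For general $f$, put $f_>=f-\sum_{m_k\le M}f_ke_k$. On $\gamma$ the $e_k$ have no normal derivative. Hence $\overline{|\nabla f_>|^2}\le\overline{|\nabla f|^2}$ and $Q_0(f_>)\le\overline{|\nabla f|^2}/M^2$. The inequality $\|\psi\|^2\le\|A^{1/2}\psi\|\,\|A^{-1/2}\psi\|$, with (12) and (21), gives

$$
\limsup\mathbb E\,\|\psi_{f_>}\|^2\le\overline{|\nabla f|^2}/M. \tag{24}
$$

This controls both the high harmonics and the motion across the annulus. Letting $M\to\infty$ proves (20).

For the distribution, we use the fact that approximate eigenfunctions with nearly constant gradient products are nearly Gaussian, as in Ref. [23]. By (24) it suffices to take a finite sum $f=\sum f_ke_k$. Let $Z=K^{-1/2}([f]-\langle[f]\rangle)$ and $\Theta(z)=\langle e^{izZ}\rangle$. Use (23) with $\Xi=e^{izZ}G$, then (9) and part (b) of the Lemma:

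$$
\Theta'(z)=-z\sum_k\frac{f_k}{m_k}\Big\langle\frac{[\nabla e_k\cdot\nabla f]}N\,e^{izZ}\Big\rangle+o(1)=-zQ(f)\,\Theta(z)+o(1).
$$

The errors vanish in the mean, uniformly for bounded $z$. Since $\Theta(0)=1$, we obtain $\Theta(z)\to e^{-z^2Q(f)/2}$. ∎

Theorem 2 identifies the two-dimensional quantity behind the observation of Ref. [6]. The sum $\Delta^2_{\hat X}+\Delta^2_{\hat Y}$ is asymptotically $n\xi$ times $\frac12\mathrm{tr}\,\mathsf S$, which is the functional introduced by Douglas for the Plateau problem [24]. Using $m\le m^2$ in (6), as in Hurwitz's proof of the isoperimetric inequality, we have

$$
\mathcal A\le\sqrt{\det\mathsf S}\le\tfrac12\mathrm{tr}\,\mathsf S\le\frac{L^2}{4\pi}. \tag{25}
$$

For a circle all four quantities equal $\pi R^2$. The constant in (14) is therefore optimal, and

$$
\frac1N\Delta^2_{\hat X}\simeq\frac{R\xi}4,\qquad \frac1N\Delta^2_{\hat X,GP}\simeq\frac{R^2}2 . \tag{26}
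$$

The ratio of the two variances tends to zero, although the two theories give the same limiting density per particle.

### B. Dynamics

The proof above also determines which excitations carry the variance. Let $\delta[f](t)$ be the Heisenberg evolution of $[f]-\langle[f]\rangle$ under (2).

**Theorem 3.** *Assume (5) and (19), and let $f,g$ be finite combinations of the $g_i$. Then*

$$
K^{-1}\big\langle\delta[f](R\xi\tau)\,\delta[g](0)\big\rangle\to\sum_km_kf_k\,\overline{ge_k}\;e^{-im_k\tau} \tag{27}
$$

*in the mean, uniformly for bounded $\tau$ with $\mathrm{Im}\,\tau\le0$.*

*Proof.* The left-hand side is $\langle\psi_f,e^{-iA\tau}\psi_g\rangle$. For such $\tau$, fixed $m\ge1$, and every $\lambda>0$,

$$
|e^{-i\lambda\tau}-e^{-im\tau}|^2\le\min\{4,|\tau|^2(\lambda-m)^2\}\le C(\lambda-m)^2/\lambda .
$$

Hence $\|(e^{-iA\tau}-e^{-im_k\tau})\psi_k\|^2\le Cs_k$. The claim follows from (22)–(24), because $e^{-iA\tau}$ is a contraction. ∎

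The variance is thus exhausted by angular excitations, in line with the mechanism proposed in Ref. [6]. In the regime (5) they are sound waves of frequencies $m/(R\xi)$.

Equation (27) also shows where the second dimension comes from. For $f=g$ and $\tau=-iy$, its right-hand side is the Dirichlet integral in (6), restricted to the disk of radius $e^{-y/2}$. The radial coordinate of the membrane is imaginary time.

### C. Larger systems

Theorems 1–3 allow $R\to\infty$ at fixed $n$ and $\lambda_0$. The remaining relative error then tends to zero with $\lambda_0$. They also allow $N\to\infty$ first, at fixed $\Lambda$ and $R$. In that order of limits we can dispense with the imperfection.

**Theorem 4.** *Let $h=0$, let $W$ have a non-negative Fourier transform, and fix $\Lambda>0$. For every test function,*

$$
\lim_{R\to\infty}\lim_{N\to\infty}K^{-1}\mathrm{Var}[f]=Q(f). \tag{28}
$$

*Proof.* Theorem 1 supplies the lower bound. For the upper bound, note that now $\mu=\Lambda w/L$ is of order $1/R$.

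Write the GP orbital as $\phi\varphi_0$, with $\varphi_0>0$. On $L^2(P)$, let $T$ be the operator of the form $t(\varphi)=\frac12\int|\nabla_{\mathbf r}\varphi|^2dP$, and let $W\star\varphi=\int W(\cdot-\mathbf r')\varphi(\mathbf r')\,dP(\mathbf r')$. Define

$$
\mathsf D=T+R^{-2}b+\Lambda W\star\varphi_0^2-\mu_{GP},\qquad \mathsf W\varphi=\Lambda\varphi_0\,W\star(\varphi_0\varphi),
$$

where $\mu_{GP}=O(\mu)$ is fixed by $\mathsf D\varphi_0=0$. Both operators are non-negative.

We use Theorems 2.1 and 2.2(iii) of Ref. [3]. For a confining trap and a bounded interaction with non-negative Fourier transform, they give the following. The excitation vector of the $N$-boson ground state converges to the ground state $\Omega$ of the Bogoliubov Hamiltonian $\mathbb H$, on the Fock space over $\{\varphi_0\}^\perp$. The convergence holds in the form norm of $d\Gamma(1+\mathsf D)$. In quadratures, $\mathbb H$ is $\frac12\hat p\,\mathsf D\,\hat p+\frac12\hat x\,(\mathsf D+2\mathsf W)\,\hat x$ plus a constant.

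Subtract from $f$ its GP mean. Let $\mathsf f$ be the compression of $f$ to $\{\varphi_0\}^\perp$, and let $\mathcal N\le N$ be the number of excitations. In this representation $N^{-1/2}[f]$ becomes

$$
a^\dagger(f\varphi_0)\sqrt{1-\mathcal N/N}+\mathrm{h.c.}+N^{-1/2}d\Gamma(\mathsf f).
$$

We have $d\Gamma(\mathsf f)^2\le\mathcal N\,d\Gamma(\mathsf f^2)$, and $\mathsf f^2\le C(1+\mathsf D)$ by (3). These operators are therefore uniformly bounded on the form domain and converge there strongly to $(a^\dagger+a)(f\varphi_0)$. Consequently the covariances converge as $N\to\infty$.

Consider the excitation-energy moments of $(a^\dagger+a)(f\varphi_0)\Omega$. The double commutator gives the first moment, $\langle f\varphi_0,\mathsf Df\varphi_0\rangle$. Completing the square gives the inverse moment, $\langle f\varphi_0,(\mathsf D+2\mathsf W)^{-1}f\varphi_0\rangle$, with the inverse taken on $\{\varphi_0\}^\perp$. We claim that

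$$
\mathsf D+2\mathsf W\ge2\mu\,[1-o(1)]. \tag{29}
$$

Given (29), the Cauchy-Schwarz inequality and part (b) of the Lemma yield

$$
\lim_{N\to\infty}|\langle\psi_f,\psi_g\rangle|^2\le\overline{|\nabla f|^2}\;Q_0(g)+o(1).
$$

The square-root argument leading to (18) then bounds $\lim_N\|\psi_f\|^2$ by $Q(f)+o(1)$ for finite combinations of the $e_k$. The same inequality bounds the remainder as in (24). This proves (28).

It remains to prove (29). We first show that $\varphi_0$ is nearly constant. Comparing its GP energy with that of the function $1$, and using positivity of the Fourier transform of $W$, gives

$$
t(\varphi_0)\le-\int(R^{-2}b+\Lambda W\star1)(\varphi_0^2-1)\,dP .
$$

By rotational symmetry for radial traps and by (A1) for guides, the potential in parentheses is a function of $u$ of size $O(\mu)$, up to $O(\mu^2)$. The first inequality in (3) then gives $t(\varphi_0)\le C\mu\sqrt{t(\varphi_0)}+C\mu^2$. Hence $t(\varphi_0)\le C/R^2$.

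The line density $\rho(\theta)=\int\varphi_0^2\,p\,du$ equals one in a radial trap. In a guide, $\sqrt\rho$ is bounded in $H^1(d\theta)$ and $\rho\to1$ weakly by the Lemma, so $\rho\to1$ uniformly. Now use the cells $\alpha$ of length $\ell$ from Appendix A. By (A2), the variance of $\varphi_0$ in any one cell is at most $C\ell L\,t(\varphi_0)\le C\ell/R$. Thus

$$
\max_\alpha\|\varphi_0-1\|_{L^2(P_\alpha)}\to0.
$$

The bound on $\rho$, together with (3) and (A1), also gives $\Lambda W\star\varphi_0^2\le C\mu$. By the Schur test, $\mathsf W$ and $\Lambda W\star$ both have norm at most $C\mu$.

Let $\|\varphi\|=1$. If $\langle\varphi,\mathsf D\varphi\rangle\ge2\mu$, there is nothing to prove. Otherwise $t(\varphi)\le C\mu$. By (A2), $\varphi$ is then within $C\ell\sqrt\mu=o(1)$ of its cellwise average $\Pi\varphi$. It follows that

$$
\langle\varphi,\mathsf W\varphi\rangle=\Lambda\langle\Pi\varphi,W\star\Pi\varphi\rangle+o(\mu)=\mu+o(\mu).
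$$

In the last step, (A1) shows that pairs in the same cell give $\mu+o(\mu)$ and pairs in different cells give $O(\mu/\ell)$. This proves (29). ∎

The system of Ref. [6] has $V=0.05r^4+V_0e^{-r^2/2}$ and $W=e^{-r^2/2}$. By Appendix B, Theorem 4 applies to it as $V_0\to\infty$, with $R$ the radius of the potential minimum and $w\to\sqrt{2\pi}$. We obtain

$$
\lim_{N\to\infty}\frac1N\Delta^2_{\hat X}=[1+o(1)]\,\frac{(2\pi)^{1/4}}{4\sqrt\Lambda}\,R^{3/2}, \tag{30}
$$

whereas the mean-field value grows as $R^2/2$.

## IV. Concluding Remarks

The different dimensionalities of the mean-field and many-body variances in an annulus have an exact expression, Eq. (1). One is an integral along the curve. The other is an integral over a spanning membrane, and the product of the position uncertainties is bounded below in terms of the enclosed area. The result holds for any smooth shape, and from the infinite-particle limit down to a fixed number of bosons per unit length.

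Some questions remain open. For an exactly perfect annulus at finite line density we have proved only the lower bound. The dynamics treated here is that of ground-state correlations, and does not include the interaction quenches of Ref. [6]. Finally, the parameters simulated there have $\xi\gtrsim R$, so larger values of $R/\xi$ would be needed to observe (26) and (30) numerically.

## Appendix A: Energy, density, and pair distribution

We prove the Lemma by a division into cells, in the spirit of Ref. [25].

*Geometry.* Take $\sigma=s-s'\in[-L/2,L/2]$. If $u\ge-R/2$, then $|\mathbf r-\mathbf r'|\ge|\sigma|/C$. Taylor expansion of $\gamma$ and $\nu$ shows that $|\mathbf r-\mathbf r'|$ differs from $\sqrt{\sigma^2+(u-u')^2}$ by at most $C|\sigma|(|\sigma|+|u'|)/R$. Hence, for $u\ge-R/2$,

$$
W(\mathbf r-\mathbf r')\le\frac{C}{(1+|\sigma|)^3},\qquad |W(\mathbf r-\mathbf r')-W(\sigma,u-u')|\le\frac{C(1+|u'|)}{R\,(1+|\sigma|)^3}. \tag{A1}
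$$

The region $u<-R/2$ occurs only for radial traps. By (3) it has probability $O(R^{-2})$.

*Upper bound.* Take $\|h\|$ so small that $|h|\le\frac14$ on $\gamma$. Let $\varrho^*$ be $1-h+\bar h$, truncated to $[\frac12,\frac32]$ away from the curve. Use the product state with orbital proportional to $\phi\sqrt{\varrho^*}$. Its kinetic term is $O(N/R^2)$. By (3) and (A1), its remaining energy is at most

$$
N\mu\big[\,\overline{h\varrho^*+\tfrac12\varrho^{*2}}+C\eta\,\big]=N\mu[\mathcal F(h)+C\eta].
$$

This bounds both the exact and the GP energies.

*Cells.* Divide the $s$ circle into equal arcs of length $\ell\in[\xi^{2/5},2\xi^{2/5}]$. Then $1/\ell$, $\ell/R$, and $\mu\ell^4$ are all $O(\eta)$. A cell $\alpha$ consists of all points with $s$ in one arc. Let $P_\alpha$ be the normalized restriction of $P$, $N_\alpha$ the number of bosons in the cell, and $\varrho_\alpha=N_\alpha/(n\ell)$. We write $\mathrm{av}$ for the average over cells, so that $\mathrm{av}\,\varrho_\alpha=1$.

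Each cell satisfies

$$
\mathrm{Var}_{P_\alpha}\varphi\le C\ell^2\int|\nabla_{\mathbf r}\varphi|^2dP_\alpha . \tag{A2}
$$

To see this, let $\varphi_1(s)$ be the $p$-average of $\varphi$ over $u\le R$, a set of probability at least $\frac12$. The first inequality in (3) controls $\varphi-\varphi_1$. On that set $|\partial_s\varphi|\le2|\nabla_{\mathbf r}\varphi|$, so the Poincaré inequality on the arc controls the variance of $\varphi_1$.

*A pair inequality.* For a kernel $B$, put $B_\alpha=\iint B\,dP_\alpha dP_\alpha$. If $0\le B\le C$, then for every normalized $G$,

$$
I[B]\ge\Big\langle\mathrm{av}\;\ell B_\alpha\,\varrho_\alpha\min\Big(\varrho_\alpha-\frac1{n\ell},\,4\Big)\Big\rangle-C\ell^2\sqrt{\mathcal T/N}. \tag{A3}
$$

To prove it, split configuration space into sectors according to the cell of each particle. In each sector keep only pairs in the same cell, and multiply them by $\min\{1,4n\ell/(N_\alpha-1)\}$. Let $\Pi_j$ average particle $j$ over its cell. Since $\Pi_j\Pi_{j'}(B-B_\alpha)\Pi_j\Pi_{j'}=0$, replacing $B(\mathbf r_j,\mathbf r_{j'})$ by $B_\alpha$ costs at most

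$$
C\|G\|\big(\|(1-\Pi_j)G\|+\|(1-\Pi_{j'})G\|\big),
$$

with norms taken in the sector. The total weight of the partners of any particle is at most $4n\ell$. Summing over sectors and particles, with Cauchy-Schwarz and (A2), bounds the total cost by $Cn\ell^2\sqrt{N\mathcal T}$. Division by $Nn$ gives (A3).

*Parts (a) and (b).* The interaction energy is $N\mu\,I[W]/(2w)$, and (A1) gives $\ell W_\alpha=w+O(1/\ell)$. The last term of (A3) costs at most $\mathcal T/4+CN\mu^2\ell^4$.

Let $h_\alpha$ be the mean of $h$ over the arc. Within the cell, $|h-h_\alpha|\le C(\ell+|u|)/R$, and (3) gives $\sum_j\langle u_j^2\rangle\le C(N+\mathcal T)$. Therefore

$$
\frac{\mathcal E(G)}{N\mu}\ge\frac{\mathcal T}{2N\mu}+\Big\langle\mathrm{av}\big[\tfrac12\varrho_\alpha\min(\varrho_\alpha,4)+h_\alpha\varrho_\alpha\big]\Big\rangle-C\eta .
$$

Put $\varrho^*_\alpha=1-h_\alpha+\bar h\in[\frac12,\frac32]$ and $\delta_\alpha=|\varrho_\alpha-\varrho_\alpha^*|$. Checking the cases $\varrho_\alpha\le4$ and $\varrho_\alpha>4$ separately gives

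$$
\tfrac12\varrho_\alpha\min(\varrho_\alpha,4)-\varrho_\alpha^*\varrho_\alpha+\tfrac12\varrho_\alpha^{*2}\ge\tfrac12\min(\delta_\alpha,\delta_\alpha^2).
$$

Since $\mathrm{av}\,\varrho_\alpha^{*2}\le1+Q_0(h)$, we arrive at

$$
\frac{\mathcal E(G)}{N\mu}\ge\mathcal F(h)+\frac{\mathcal T}{2N\mu}+\frac12\big\langle\mathrm{av}\min(\delta_\alpha,\delta_\alpha^2)\big\rangle-C\eta . \tag{A4}
$$

With the upper bound, this proves (a). For both the exact and the GP ground state it also gives

$$
\langle\mathrm{av}\,|\varrho_\alpha-1|\rangle\le C(\sqrt\eta+\|h\|). \tag{A5}
$$

A function $f$ as in (b) differs from its arc mean by at most $C[(\ell+|u|)/R+u^2/R^2]$. Thus (b) follows from (A5) and the bound on $\sum_j\langle u_j^2\rangle$.

*Part (c).* By (a), $I[W]\le w+o(1)$. Let $Y(\mathbf z)=(1+|\mathbf z|)^{-3}$, and divide the plane into unit squares $S$ containing $N_S$ particles. Since $Y$ is summable over the squares and $W>0$,

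$$
\sum_{j\ne j'}Y(\mathbf r_j-\mathbf r_{j'})\le C\sum_SN_S^2\le C\Big[N+\sum_{j\ne j'}W(\mathbf r_j-\mathbf r_{j'})\Big].
$$

Because $n\ge n_0$, this gives $I[Y]\le C$.

For each $\delta>0$ there is a $C_\delta$ such that $\tilde B=C_\delta W+\delta Y-B$ is non-negative. The numbers $\ell\tilde B_\alpha$ are bounded, and $\ell^2\sqrt{\mathcal T/N}\to0$. Equations (A3) and (A5) therefore give

$$
I[\tilde B]\ge\mathrm{av}\,\ell\tilde B_\alpha-o(1)\ge C_\delta w-\mathrm{av}\,\ell B_\alpha-o(1).
$$

Hence $I[B]\le\mathrm{av}\,\ell B_\alpha+C\delta+o(1)$.

Finally, $|B|\le C(1+|\sigma|)^{-4}$ for $u\ge-R/2$, and the densities $p$ have uniformly bounded second moments. We may therefore restrict to bounded $\sigma,u,u'$ with an arbitrarily small error, and there replace $B$ by $B_0$. The cell edges contribute $O(1/\ell)$. Thus $\mathrm{av}\,\ell B_\alpha$ equals the integral in (11) up to $o(1)$. Letting $\delta\to0$ completes the proof. ∎

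## Appendix B: The quartic trap with a Gaussian barrier

Let $V=0.05r^4+V_0e^{-r^2/2}$. Its minimum lies at the radius $R$ determined by $V_0e^{-R^2/2}=R^2/5$, and $R\to\infty$ with $V_0$. In the variable $z=(r^2-R^2)/2$ one has exactly

$$
V-V(R)=\tfrac15R^2(z+e^{-z}-1)+\tfrac15z^2 .
$$

The radial energy form, measured from $V(R)$ and divided by $R^2$, is

$$
\int_{-R^2/2}^\infty\Big[\frac12\Big(1+\frac{2z}{R^2}\Big)|\partial_z\psi|^2+\frac15\Big(z+e^{-z}-1+\frac{z^2}{R^2}\Big)|\psi|^2\Big]dz .
$$

Its coefficients converge locally uniformly to those of $-\frac12\partial_z^2+\frac15(z+e^{-z}-1)$, and its potential lies above this confining limit. Normalized sequences of bounded energy are therefore precompact in $L^2$. By the min-max principle, the two lowest eigenvalues converge to those of the limiting operator, which are distinct.

The radial gap is thus of order $R^2$, and this gives the first inequality in (3). The ground-state energy exceeds $V(R)$ by $O(R^2)$, and

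$$
u^2\le\frac{4z^2}{R^2}\le\frac{20\,[V-V(R)]}{R^2},
$$

which gives the second inequality. Lastly, the ground-state distribution of $z$ is tight and $|u|\le2|z|/R$. Hence $p$ concentrates at $u=0$, and $w\to\int e^{-\sigma^2/2}d\sigma=\sqrt{2\pi}$.
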